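\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\FC}{\mathbb{T}}

\title{The Complexity of Implicate-Duality and\\ Sperner Representability of Horn Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
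\maketitle

\begin{abstract}
Hypergraph Horn functions generalize matroids, and they carry an involution $h\mapsto h^i$, called implicate-duality, that generalizes matroid duality. B\'erczi, Boros and Makino characterized these functions, recognized them in polynomial time, and left three complexity questions open.

We answer all three. For definite Horn CNFs $\Psi$ and $\Gamma$, deciding $\Psi\le\Gamma^i$ and deciding $\Psi=\Psi^i$ are co-NP-complete, and deciding whether $\Psi$ can be represented by a Sperner hypergraph is NP-complete. All three problems remain hard for hypergraphs of bounded rank. We also find the exact rank at which duality testing becomes hard: whether two hypergraphs represent implicate-dual functions can be decided in polynomial time for rank three, and is co-NP-complete for rank four.
\end{abstract}

\section{Introduction}

A hypergraph defines a system of implications in which each element of a hyperedge follows from the other elements of that hyperedge. The Boolean functions obtained in this way are called \emph{hypergraph Horn}. They were introduced by B\'erczi, Boros and Makino~\cite{BBM}, who associated to every Boolean function $f$ an \emph{implicate-dual} $f^i$ and a least hypergraph Horn majorant $f^\circ$. Their main theorem characterizes hypergraph Horn functions by each of the equations $f=f^\circ$ and $f=f^{ii}$, and leads to a polynomial time recognition algorithm.

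Less was known about the duality itself. For definite Horn CNFs $\Psi$ and $\Gamma$, it was shown in~\cite{BBM} that $\Psi\ge\Gamma^i$ can be tested in polynomial time and that testing $\Psi=\Psi^i$ is in co-NP. That paper ends by asking whether one can decide in polynomial time if $\Psi\le\Gamma^i$, if $\Psi=\Psi^i$, and if $\Psi$ is represented by a Sperner hypergraph.

In this paper we show that the first two problems are co-NP-complete and the third is NP-complete, already for inputs given by hypergraphs of rank $3$, $6$ and $7$, respectively. For the inequality $\Psi\le\Gamma^i$ and the equation $\Psi=\Gamma^i$ we obtain complete dichotomies in terms of the rank. The inequality is tractable up to rank $2$ and hard from rank $3$ on, while the equation is tractable up to rank $3$ and hard from rank $4$ on. We also show that the algorithmic content of the main theorem of~\cite{BBM} does not extend to two functions: although $\Psi^{ii}=\Psi$ can be tested efficiently, testing $\Psi^{ii}=\Gamma$ is co-NP-complete. Implicate-duality thus behaves quite differently from the duality of monotone Boolean functions, which can be tested in quasi-polynomial time in general~\cite{FK} and in polynomial time for bounded rank~\cite{EG}.

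Two recent papers are closest to this work. Zhu~\cite{Zhu} proved that the maximal nontrivial true sets of a hypergraph Horn function cannot be generated in output-polynomial time unless P${}={}$NP, even for rank three. Babin~\cite{Babin} proved that it is co-NP-complete to decide whether a given list of sets generates, by intersections, the true sets of a given definite Horn CNF. As we explain in Remark~\ref{r:babin}, Babin's theorem can be used to derive the hardness of $\Psi=\Gamma^i$, but with hyperedges of unbounded size. Our reduction is independent of it. It is based on a family of pairs of hypergraphs that are dual exactly when an underlying graph is a forest.

\medskip
Section~\ref{s:prel} fixes the notation. In Section~\ref{s:pairs} we characterize dual pairs and give the constructions used later. The complexity of implicate-duality is determined in Section~\ref{s:comp}, and Sperner representations are treated in Section~\ref{s:sperner}. Section~\ref{s:concl} lists the cases that we could not settle.

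\section{Preliminaries}\label{s:prel}

\paragraph{Hypergraphs.}
A \emph{hypergraph} on a finite set $V$ is a family $\cH\subseteq 2^V$. Its \emph{rank} is the largest size of a hyperedge, and it is \emph{Sperner} if no hyperedge contains another. We write $\cH^c=\{V\setminus H\mid H\in\cH\}$, and abbreviate $A\cup\{v\}$ and $A\setminus\{v\}$ by $A+v$ and $A-v$.

Two sets $A$ and $B$ are \emph{orthogonal} if $|A\cap B|\ne1$. We write $\cG\perp\cH$ if each member of $\cG$ is orthogonal to each member of $\cH$. The family of all subsets of $V$ that are orthogonal to every member of $\cH$ is denoted by $\cH^\perp$, as in~\cite{BC}. Its members are known in coding theory as the \emph{stopping sets} of $\cH$; see~\cite{Di,Zhu}. The family $\cH^\perp$ is closed under union, and $\cH\subseteq\cH^{\perp\perp}$.

\paragraph{Horn functions.}
We identify truth assignments with subsets of $V$, and write $\cT(f)$ for the family of \emph{true sets} of a Boolean function $f$. The other sets are \emph{false sets}, and $f\le g$ means $\cT(f)\subseteq\cT(g)$. A \emph{definite Horn CNF} is a conjunction of clauses $B\to v$ with \emph{body} $B\subseteq V$ and \emph{head} $v\in V\setminus B$. If $h$ is represented by such a CNF, then every set $A$ is contained in a least true set $\FC_h(A)$. This \emph{closure} is computed in polynomial time by forward chaining~\cite{CH}, and we say that its elements are \emph{derived} from $A$. In particular, the equivalence of two definite Horn CNFs can be tested in polynomial time.

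\paragraph{Implicate-duality.}
The \emph{circular CNF} of a hypergraph $\cH$ is
\[
\Phi_\cH=\bigwedge_{H\in\cH}\ \bigwedge_{v\in H}\bigl((H-v)\to v\bigr).
\]
We say that $\cH$ \emph{represents} $h$ if $h=\Phi_\cH$, and $h$ is \emph{hypergraph Horn} if such an $\cH$ exists. A set $I$ is an \emph{implicate set} of a definite Horn function $h$ if $v\in\FC_h(I-v)$ for all $v\in I$. The family of implicate sets is denoted by $\cI(h)$. We put $h^\circ=\Phi_{\cI(h)}$, and define the \emph{implicate-dual} $h^i$ by $\cT(h^i)=\cI(h)^c$. If $h=h^i$, then $h$ is \emph{self $i$-dual}.

\begin{theorem}[B\'erczi, Boros and Makino~\cite{BBM}]\label{t:BBM}
Every definite Horn function $h$ satisfies $h^{ii}=h^\circ$ and $\cI(h^\circ)=\cI(h)$, and $h$ is hypergraph Horn if and only if $h=h^\circ$. Given a definite Horn CNF of $h$, this condition can be tested in polynomial time. \hfill$\Box$
\end{theorem}

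A set $A$ is a true set of $\Phi_\cH$ if and only if $|H\setminus A|\neq1$ for all $H\in\cH$. Similarly, $I$ is an implicate set of $h$ if and only if $|I\setminus A|\ne1$ for all $A\in\cT(h)$. Hence
\begin{equation}\label{e:perp}
\cT(\Phi_\cH)^c=\cH^\perp\qquad\text{and}\qquad \cT(\Phi_\cH^i)^c=\cI(\Phi_\cH)=\cH^{\perp\perp}.
\end{equation}

\section{Dual pairs of hypergraphs}\label{s:pairs}

Let $\cG$ and $\cH$ be hypergraphs on $V$. We call $(\cG,\cH)$ a \emph{dual pair} if $\Phi_\cG=\Phi_\cH^i$. A \emph{crossing} of $(\cG,\cH)$ is a pair $(S,T)$ with $S\in\cG^\perp$, $T\in\cH^\perp$ and $|S\cap T|=1$. Take two disjoint two-element sets $X$ and $Y$ outside $V$, and define a hypergraph on $V\cup X\cup Y$ by
\[
\cK(\cG,\cH)=\{X,Y\}\cup\{X\cup G\mid G\in\cG\}\cup\{Y\cup H\mid H\in\cH\}\cup\{X\cup Y+v\mid v\in V\}.
\]

\begin{theorem}\label{t:char}
The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]\itemsep0em
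\item $(\cG,\cH)$ is a dual pair.
\item $\cG\perp\cH$, and $(\cG,\cH)$ has no crossing.
\item $\cG\perp\cH$, and $v\in\FC_{\Phi_\cG}(R)\cup\FC_{\Phi_\cH}(B)$ for every partition $V=R\cup B\cup\{v\}$.
\item $\Phi_{\cK(\cG,\cH)}$ is self $i$-dual.
\end{enumerate}
\end{theorem}

Property (iii) is a form of Minty's painting axiom for matroids~\cite{Minty}. Property (iv) is the counterpart of the classical reduction of monotone duality to self-duality; see~\cite{BI,EG}. We prove the theorem through two lemmas.

\begin{lemma}\label{l:halves}
We have $\Phi_\cG\ge\Phi_\cH^i$ if and only if $\cG\perp\cH$. We have $\Phi_\cG\le\Phi_\cH^i$ if and only if $(\cG,\cH)$ has no crossing. In particular, both properties depend only on $\cG^\perp$ and $\cH^\perp$.
\end{lemma}
\begin{proof}
By \eqref{e:perp}, the first inequality says that $\cH^{\perp\perp}\subseteq\cG^\perp$. This implies $\cH\subseteq\cG^\perp$. Conversely, $\cG\subseteq\cH^\perp$ implies $\cH^{\perp\perp}\subseteq\cG^\perp$. The second inequality says that $\cG^\perp\subseteq\cH^{\perp\perp}$, that is, $\cG^\perp\perp\cH^\perp$.
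\end{proof}

\begin{lemma}\label{l:self}
Let $\cK=\cK(\cG,\cH)$. Then $\cK\perp\cK$ if and only if $\cG\perp\cH$, and $(\cK,\cK)$ has a crossing if and only if $(\cG,\cH)$ has one.
\end{lemma}
\begin{proof}
Two sets that both contain $X$, or both contain $Y$, are orthogonal. So two members of $\cK$ can fail to be orthogonal only if they have the forms $X\cup G$ and $Y\cup H$. This gives the first claim.

A stopping set of $\cK$ contains or avoids each of $X$ and $Y$. If it avoids both, then it is empty because of the hyperedges $X\cup Y+v$. Therefore
\[
\cK^\perp=\{\emptyset\}\cup\{Y\cup S\mid S\in\cG^\perp\}\cup\{X\cup T\mid T\in\cH^\perp\}\cup\{X\cup Y\cup A\mid A\subseteq V\}.
\]
Two of these sets meet in exactly one element if and only if they are $Y\cup S$ and $X\cup T$ for a crossing $(S,T)$ of $(\cG,\cH)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:char}}]
Lemmas~\ref{l:halves} and~\ref{l:self} give the equivalence of (i), (ii) and (iv). If a partition violates (iii), then the complements of $\FC_{\Phi_\cG}(R)$ and $\FC_{\Phi_\cH}(B)$ form a crossing. Conversely, if $(S,T)$ is a crossing with $S\cap T=\{v\}$, then $R=V\setminus S$ and $B=S-v$ violate (iii).
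\end{proof}

Our next lemma combines exponentially many pairs of hypergraphs into a single pair. Let $X_1,\dots,X_N$ be disjoint two-element subsets of $V$ with union $W$. We call them \emph{guards} of $(\cG,\cH)$ if each $X_k$ belongs to both $\cG$ and $\cH$, and every hyperedge of $\cG\cup\cH$ contains or avoids each $X_k$. Two-element hyperedges are used in a similar way in~\cite{Zhu} to encode one-way implications. For a union $R$ of guards we define hypergraphs on $V\setminus W$ by
\[
\cG_R=\{G\setminus W\mid G\in\cG,\ G\cap W\subseteq R\},\qquad
\cH_R=\{H\setminus W\mid H\in\cH,\ H\cap R=\emptyset\}.
\]

\begin{lemma}\label{l:guards}
If $\cG_R\perp\cH_R$ for every union $R$ of guards, then $\cG\perp\cH$. Moreover, $(\cG,\cH)$ has a crossing if and only if $(\cG_R,\cH_R)$ has one for some union $R$ of guards.
\end{lemma}
\begin{proof}
Let $G\in\cG$ and $H\in\cH$. If they share a guard, then they are orthogonal. Otherwise, for $R=G\cap W$ the set $G\cap H$ is the intersection of $G\setminus W\in\cG_R$ and $H\setminus W\in\cH_R$. This proves the first claim.

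Let $(S,T)$ be a crossing of $(\cG,\cH)$. The sets $S\cap W$ and $T\cap W$ are unions of guards, so they are disjoint. Put $R=T\cap W$. If $G\cap W\subseteq R$, then $G$ meets $S$ only outside $W$. If $H\cap R=\emptyset$, then $H$ meets $T$ only outside $W$. Hence $(S\setminus W,T\setminus W)$ is a crossing of $(\cG_R,\cH_R)$.

Conversely, let $(S,T)$ be a crossing of $(\cG_R,\cH_R)$. A hyperedge $G\in\cG$ with $G\cap W\not\subseteq R$ shares a guard with $W\setminus R$, and a hyperedge $H\in\cH$ with $H\cap R\ne\emptyset$ shares a guard with $R$. Thus $(S\cup(W\setminus R),\,T\cup R)$ is a crossing of $(\cG,\cH)$.
\end{proof}

We shall apply this lemma to pairs that come from graphs. Let $D$ be a bipartite graph with vertex classes $P$ and $Q$, and let $N_D[u]$ consist of $u$ and its neighbors. Define
\[
\cP(D)=\{N_D[p]\mid p\in P\},\qquad \cQ(D)=\{N_D[q]\mid q\in Q\}.
\]
These are the fundamental circuits and cocircuits of the binary matroid with fundamental graph $D$. When $D$ is a cycle, they are the triangles and triads shared by a wheel and the corresponding whirl~\cite{Oxley}, which is the example behind the next lemma.

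\begin{lemma}\label{l:forest}
We have $\cP(D)\perp\cQ(D)$, and $(\cP(D),\cQ(D))$ has a crossing if and only if $D$ contains a cycle.
\end{lemma}
\begin{proof}
The set $N_D[p]\cap N_D[q]$ is $\{p,q\}$ if $p$ and $q$ are adjacent, and is empty otherwise.

Let $(S,T)$ be a crossing with $S\cap T=\{v\}$. By symmetry we may assume that $v\in P$. Let $F$ be the subgraph induced by $(T\cap P)\cup(S\cap Q)$. A vertex $p\in T\cap P$ other than $v$ is not in $S$, so its degree in $F$ is $|N_D[p]\cap S|\neq1$. Likewise, no vertex of $S\cap Q$ has degree one in $F$. The degree of $v$ is $|N_D[v]\cap S|-1\ne0$. So $F$ has an edge and at most one leaf, and hence it contains a cycle.

Conversely, let $C$ be the vertex set of a cycle, let $v\in C\cap P$, and let $C'$ be the set of vertices outside $C$ that have a neighbor in $C$. Put
\[
S=(C\cap Q)\cup(C'\cap P)+v,\qquad T=(C\cap P)\cup(C'\cap Q).
\]
For $p\in P$, the set $N_D[p]$ has at least two elements in $S$ if $p\in C\cup C'$, and none otherwise. The same holds for $q\in Q$ and $T$. Since $S\cap T=\{v\}$, this is a crossing.
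\end{proof}

\section{Computational problems for implicate-duality}\label{s:comp}

This section is devoted to the following theorem.

\begin{theorem}\label{t:main}
For definite Horn CNFs $\Psi$ and $\Gamma$, each of the relations
\[
\Psi\le\Gamma^i,\qquad\Psi=\Gamma^i,\qquad\Psi=\Psi^i,\qquad\Psi^{ii}=\Gamma
\]
is co-NP-complete to decide. If $\Psi$ and $\Gamma$ are circular CNFs of hypergraphs of rank at most $k$, then the following hold.
\begin{enumerate}[label={\rm(\roman*)}]\itemsep0em
\item Deciding $\Psi\le\Gamma^i$ is in {\rm P} for $k\le2$, and is co-NP-complete for $k\ge3$.
\item Deciding $\Psi=\Gamma^i$ is in {\rm P} for $k\le3$, and is co-NP-complete for $k\ge4$.
\item Deciding $\Psi=\Psi^i$ is in {\rm P} for $k\le3$, and is co-NP-complete for $k\ge6$.
\end{enumerate}
\end{theorem}

We treat the cases in separate lemmas and combine them at the end of the section. Our reductions start from two NP-complete problems~\cite{GJ}. One is 3-SAT with three distinct variables in each clause. The other is \textsc{Set Splitting}: given a family $\cE$ of three-element subsets of a set $U$, decide whether some $A\subseteq U$ meets every member of $\cE$ and contains none. We may assume that there are at least two clauses or sets, and that every variable occurs in a clause.

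\subsection{Hardness for rank four}

\begin{lemma}\label{l:four}
From a 3-CNF $\varphi$ one can construct in polynomial time hypergraphs $\cG$ and $\cH$ of rank four such that $\cG\perp\cH$, and $(\cG,\cH)$ has a crossing if and only if $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
Let $\varphi$ have variables $x_1,\dots,x_N$ and $m$ clauses. We first translate satisfiability into the existence of a cycle, in the spirit of the problem of paths with forbidden pairs~\cite{GMO}.

\smallskip\noindent\emph{A labeled multigraph.}
For the $j$th clause $\ell_1\vee\ell_2\vee\ell_3$, take a gadget with vertices $a_j,a_j',b_j,b_j'$ and the following five edges, each labeled by at most two literals:
\[
\begin{array}{l|ccccc}
\text{edge} & a_jb_j & a_ja_j' & a_j'b_j' & a_j'b_j' & b_j'b_j\\ \hline
\text{label} & \ell_1 & \overline{\ell}_1 & \ell_2 & \overline{\ell}_2,\ \ell_3 & \text{none}
\end{array}
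\]
Join the gadgets cyclically by unlabeled edges $b_ja_{j+1}$, with indices modulo $m$. The resulting multigraph is cubic. Given a truth assignment, call an edge \emph{usable} if all literals on it are true. Each cycle within a gadget carries two complementary literals, and the usable edges of a gadget connect $a_j$ to $b_j$ exactly when the clause is true. Any other cycle passes through all gadgets. Therefore
\begin{equation}\label{e:usable}
\text{the usable edges contain a cycle}\iff\text{the assignment satisfies }\varphi.
\end{equation}

\smallskip\noindent\emph{Switches.}
Replace each edge by a path of length eight, with vertices numbered $0,\dots,8$. The graph is now bipartite; let $P$ consist of the vertices with even numbers and $Q$ of those with odd numbers. Place each literal of a label on a vertex of the corresponding path. The first literal goes to vertex $3$ if it is positive and to vertex $2$ if it is negative. The second, if there is one, goes to vertex $5$ if it is positive and to vertex $6$ if it is negative. We call these vertices \emph{switches}. They have degree two and are pairwise non-adjacent. The positive ones lie in $Q$ and the negative ones in $P$.

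Split each switch $s$, with neighbors $t_1$ and $t_2$, into two leaves $s_1$ and $s_2$ in the class of $s$, adjacent to $t_1$ and $t_2$, respectively. Let $D$ be the resulting graph.

\smallskip\noindent\emph{The hypergraphs.}
The ground set consists of the vertices of $D$ and new disjoint two-element sets $X_1,\dots,X_N$. The hyperedges are the following.
\begin{itemize}\itemsep0em
\item Each $X_k$ belongs to both $\cG$ and $\cH$.
\item For each vertex $u$ of $D$ that does not come from a switch, $N_D[u]$ belongs to $\cG$ if $u\in P$, and to $\cH$ if $u\in Q$.
\item For each switch $s$ with literal $x_k$,
\[
X_k\cup\{s_1,s_2\}\in\cG,\qquad \{t_1,s_1,s_2,t_2\},\ \ X_k\cup\{t_1,s_1\},\ \ X_k\cup\{s_2,t_2\}\in\cH.
\]
\item For each switch with literal $\overline{x}_k$, we take the same four sets with the roles of $\cG$ and $\cH$ exchanged.
\end{itemize}
Both hypergraphs have rank four, and the sets $X_k$ are guards.

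\smallskip\noindent\emph{Correctness.}
Identify a truth assignment with the union $R$ of the guards of its true variables. Let $D_R$ be obtained from $D$ as follows: at every switch $s$ whose literal is true, replace the edge $s_2t_2$ by the edges $s_1t_2$ and $s_1s_2$, and move $s_2$ to the other class. This restores the path through the switch and attaches a leaf to it. So $D_R$ is bipartite, and by \eqref{e:usable} it contains a cycle if and only if $R$ satisfies $\varphi$. We claim that
\begin{equation}\label{e:same}
\cG_R^\perp=\cP(D_R)^\perp\qquad\text{and}\qquad\cH_R^\perp=\cQ(D_R)^\perp.
\end{equation}
Consider a switch $s$ with literal $x_k$; negative switches are symmetric.

If $x_k$ is false, then $s$ contributes nothing to $\cG_R$. To $\cH_R$ it contributes $N_{D_R}[s_1]=\{t_1,s_1\}$, $N_{D_R}[s_2]=\{s_2,t_2\}$, and their union. Deleting a hyperedge that is the union of two others does not change the stopping sets.

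If $x_k$ is true, then $s$ contributes $N_{D_R}[s_1]=\{t_1,s_1,s_2,t_2\}$ to $\cH_R$ and $N_{D_R}[s_2]=\{s_1,s_2\}$ to $\cG_R$. The only discrepancy it causes is that $N_D[t_2]\in\cG_R$ contains $s_2$ where $N_{D_R}[t_2]$ contains $s_1$. This does not change the stopping sets either, since in the presence of the hyperedge $\{s_1,s_2\}$ each of them contains both or neither of these elements.

This proves \eqref{e:same}. By Lemmas~\ref{l:halves} and~\ref{l:forest}, we have $\cG_R\perp\cH_R$ for all $R$, and $(\cG_R,\cH_R)$ has a crossing if and only if $R$ satisfies $\varphi$. Lemma~\ref{l:guards} completes the proof.
\end{proof}

\begin{remark}\label{r:babin}
Without a bound on the rank, the hardness of $\Psi=\Gamma^i$ also follows from~\cite{Babin}. Given a definite Horn CNF $\Sigma$ and a family $\cM$ of sets, give each variable $u$ a twin $u'$. Let $\Psi$ consist of $\Sigma$ and the clauses $u\to u'$ and $u'\to u$, and let $\cH$ consist of the members of $\cM^c$ with their twins added. Then $\cH^{\perp\perp}$ consists of the unions of members of $\cH$. Indeed, let $S$ be any other set. If $S$ separates two twins, then it is not orthogonal to $\{u,u'\}\in\cH^\perp$ for some $u$. Otherwise, take $v\in S$ that lies in no member of $\cH$ contained in $S$; then $S$ is not orthogonal to $(V\setminus S)+v\in\cH^\perp$. Hence $\Psi=\Phi_\cH^i$ if and only if the true sets of $\Sigma$ are exactly the intersections of members of $\cM$, which is the problem proved hard in~\cite{Babin}.
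\end{remark}

\subsection{An algorithm for rank three}

\begin{lemma}\label{l:three}
For hypergraphs $\cG$ and $\cH$ of rank at most three, one can decide in polynomial time whether $(\cG,\cH)$ is a dual pair.
\end{lemma}
\begin{proof}
We check first that $\cG\perp\cH$. By Theorem~\ref{t:char}, it remains to search for a crossing.

If $\{v\}\in\cG$, then $v$ lies in no hyperedge of $\cH$ and in no stopping set of $\cG$. Deleting $v$ from $V$ and from all hyperedges therefore affects neither orthogonality nor the existence of a crossing. The same holds if $\{v\}\in\cH$. After repeating this step and discarding empty hyperedges, all hyperedges have size two or three, so $V$ is a stopping set of both hypergraphs. If now some element $v$ lies in no hyperedge of $\cH$, then $(V,\{v\})$ is a crossing, and symmetrically for $\cG$. We may thus assume that every element lies in hyperedges of both \emph{types}, that is, of both $\cG$ and $\cH$. We shall repeatedly use that hyperedges of opposite types that share one element share a second one.

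Define a graph $J$ on $V$ by joining two elements if they lie together in a hyperedge of $\cG$ and also in a hyperedge of $\cH$. Each element of a hyperedge has a neighbor in that hyperedge. Hence any two elements of a hyperedge are at distance at most two in $J$.

\smallskip\noindent\emph{Claim 1. If $u$ has degree at least seven, then there is an element $w\neq u$ such that every hyperedge in the component of $u$ contains both $u$ and $w$.}

Fix $H\in\cH$ containing $u$. At least five neighbors of $u$ lie outside $H$. Each of them lies with $u$ in a hyperedge of $\cG$, whose third element must belong to $H-u$. So there are $w\in H-u$ and distinct neighbors $a_1,a_2,a_3$ of $u$ with $\{u,w,a_j\}\in\cG$. A hyperedge of $\cH$ containing exactly one of $u$ and $w$ would contain all three $a_j$, which is impossible. As $a_j$ is a neighbor of $u$, it follows that $\{u,w,a_j\}\in\cH$ for each $j$. By the same argument, no hyperedge of $\cG$ contains exactly one of $u$ and $w$.

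Now let $\{u,w,a\}$ be any hyperedge. A hyperedge of the opposite type through $a$ contains $u$ or $w$, and so equals $\{u,w,a\}$. This triple therefore has both types, and it is the only hyperedge through $a$. The claim follows.

\smallskip\noindent\emph{Claim 2. If $u_0u_1u_2u_3u_4$ is a shortest path in $J$, then $u_2$ has degree two.}

Write $E_j=\{u_{j-1},u_j,u_{j+1}\}$ for $j=1,2,3$. Suppose that none of these sets is a hyperedge. Then no hyperedge contains three vertices of the path. Choose hyperedges $G_0,G_2\in\cG$ and $H_1,H_3\in\cH$, where the one with index $j$ contains $u_j$ and $u_{j+1}$. The second common element $z$ of $G_0$ and $H_1$ is not on the path. It must also be the second common element of $H_1$ and $G_2$, and then of $G_2$ and $H_3$. This gives $G_0\cap H_3=\{z\}$, a contradiction.

So some $E_j$ is a hyperedge. If $j\le2$, then a hyperedge of the opposite type containing $u_{j+1}$ and $u_{j+2}$ must contain $u_j$, because $u_{j-1}$ is at distance three from $u_{j+2}$. Hence $E_{j+1}$ is a hyperedge of the opposite type. Symmetrically, so is $E_{j-1}$ if $j\ge2$. It follows that $E_1$ and $E_3$ are hyperedges of a common type. A hyperedge of the opposite type through $u_2$ meets both $\{u_0,u_1\}$ and $\{u_3,u_4\}$, and by the distance bound it equals $E_2$. So the only neighbors of $u_2$ are $u_1$ and $u_3$, as claimed.

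\smallskip
We now construct a sequence of sets of size at most $450$, called \emph{bags}, such that every hyperedge is contained in a bag and the bags containing any given element are consecutive. It suffices to do this for each component of $J$. For a component as in Claim~1, we take the bags $\{u,w,a\}$, one for each further element $a$.

In any other component all degrees are at most six. Take a breadth-first search tree with layers $\Lambda_0,\Lambda_1,\dots$, so that $|\Lambda_1|\le6$, $|\Lambda_2|\le30$ and $|\Lambda_3|\le150$. For $j\ge2$, let $\Lambda_j'$ be the set of vertices of $\Lambda_j$ that have a grandchild. By Claim~2, each such vertex has exactly one child, and therefore at most five grandchildren. The parent of a vertex of $\Lambda'_{j+1}$ lies in $\Lambda'_j$. Hence $|\Lambda'_{j+1}|\le|\Lambda'_j|\le30$ and $|\Lambda_{j+2}|\le150$ for all $j\geq 2$. We take as bags the unions $\Lambda_j\cup\Lambda_{j+1}\cup\Lambda_{j+2}$ for $j\ge 0$.

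Finally, we search for a crossing $(S,T)$ by dynamic programming along the sequence. A state consists of the intersections of $S$ and $T$ with the current bag, together with the number, zero or one, of elements of $S\cap T$ seen so far. The condition imposed by a hyperedge is checked in a bag containing it. The number of states per bag is bounded by a constant, so this takes polynomial time.
\end{proof}

\subsection{The inequality and the second dual}

In the next two reductions, $(U,\cE)$ is an instance of \textsc{Set Splitting}. We give each $u\in U$ a twin $u'$, and write $X_u=\{u,u'\}$ and $X_A=\bigcup_{u\in A}X_u$.

\begin{lemma}\label{l:ineq}
Deciding $\Phi_\cG\le\Phi_\cH^i$ is in {\rm P} if $\cH$ has rank at most two, and is co-NP-hard for hypergraphs of rank three.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:halves} and \eqref{e:perp}, the inequality is equivalent to $\cH^\perp\subseteq\cI(\Phi_\cG)$. Let $\cH$ have rank at most two, and consider the graph on $V$ formed by its two-element hyperedges. The stopping sets of $\cH$ are the unions of those components that contain no one-element hyperedge. Since $\cI(\Phi_\cG)$ is closed under union, it is enough to test these components.

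For hardness, take a new element $z$, and new elements $p_e$ and $q_e$ for each $e\in\cE$. Put all sets $X_u$ into both $\cG$ and $\cH$, and for each $e=\{a,b,c\}\in\cE$ let
\[
\{z,a,p_e\},\ \{p_e,b,c\},\ \{q_e\}\in\cG,\qquad \{z,a,q_e\},\ \{q_e,b,c\},\ \{p_e\}\in\cH.
\]
The common element of a crossing $(S,T)$ cannot lie in any $X_u$, and cannot be $p_e$ or $q_e$. So it is $z$. Then both $S$ and $T$ meet every $e\in\cE$, and $A=S\cap U$ is a solution. Conversely, given a solution $A$, let $S$ consist of $z$, the set $X_A$, and those $p_e$ for which $A$ meets $\{b,c\}$. Define $T$ in the same way from $U\setminus A$ and the elements $q_e$. Then $(S,T)$ is a crossing.
\end{proof}

\begin{lemma}\label{l:second}
Deciding $\Psi^{ii}=\Gamma$ is co-NP-hard.
\end{lemma}
\begin{proof}
Let $\cE=\{e_1,\dots,e_m\}$, and take new elements $c_1,\dots,c_m$, with indices modulo $m$. Let $\Gamma$ be the circular CNF of the hypergraph formed by the sets $X_u$ and the sets $X_e\cup\{c_j,c_k\}$ with $e\in\cE$ and $j\neq k$. Let
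\[
\Psi=\Gamma\wedge\bigwedge_{j=1}^m\ \bigwedge_{u\in e_j}\bigl(\{u,c_j\}\to c_{j+1}\bigr).
\]
By Theorem~\ref{t:BBM}, $\Psi^{ii}=\Gamma$ holds if and only if $\cI(\Psi)=\cI(\Gamma)$.

In both CNFs, a clause with head in $X_u$ has the other element of $X_u$ in its body. So every implicate set has the form $I=X_A\cup C$ with $A\subseteq U$ and $C\subseteq\{c_1,\dots,c_m\}$. Such a set is an implicate set of both CNFs if $C=\emptyset$, and of neither if $|C|=1$. Let $|C|\ge2$. If $A$ contains a member of $\cE$, then $I$ is an implicate set of both. Otherwise it is not an implicate set of $\Gamma$. In this last case it is an implicate set of $\Psi$ exactly when the added clauses derive each element of $C$ from the cyclically preceding one, that is, when $A$ meets every $e_j$. Hence $\cI(\Psi)\ne\cI(\Gamma)$ if and only if $(U,\cE)$ has a solution.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:main}}]
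Membership of a given set in $\cI(\Gamma)$ or $\cI(\Psi)$ can be tested by forward chaining. So the failure of each of the first three relations is certified by a single set. By Theorem~\ref{t:BBM}, the fourth relation holds if and only if $\Gamma$ is hypergraph Horn, which can be tested in polynomial time, and $\cI(\Psi)=\cI(\Gamma)$. Thus all four problems are in co-NP. The fourth is hard by Lemma~\ref{l:second}.

Part (i) is Lemma~\ref{l:ineq}. The positive claims in (ii) and (iii) follow from Lemma~\ref{l:three}. For the hypergraphs $\cG$ and $\cH$ of Lemma~\ref{l:four}, Theorem~\ref{t:char} shows that each of the equations
\[
\Phi_\cG=\Phi_\cH^i\qquad\text{and}\qquad\Phi_{\cK(\cG,\cH)}=\Phi_{\cK(\cG,\cH)}^i
\]
holds if and only if $\varphi$ is unsatisfiable. Since $\cK(\cG,\cH)$ has rank six, the hardness claims in (ii) and (iii) follow.
\end{proof}

\begin{corollary}
Unless {\rm P${}={}$NP}, no algorithm computes a definite Horn CNF of $\Psi^i$ in time polynomial in the size of $\Psi$ and of a shortest such CNF, even if $\Psi$ is the circular CNF of a hypergraph of rank four. For general definite Horn CNFs $\Psi$, the same holds with $\Psi^\circ$ in place of $\Psi^i$.
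\end{corollary}
\begin{proof}
To decide $\Psi^i=\Gamma$ or $\Psi^\circ=\Gamma$, run such an algorithm for the time it would need if the equation were true. If it does not stop, then the equation is false. Otherwise, test whether its output is equivalent to $\Gamma$.
\end{proof}

\section{Sperner representations}\label{s:sperner}

We turn to the third question of~\cite{BBM}.

\begin{theorem}\label{t:sperner}
It is NP-complete to decide whether a definite Horn CNF $\Psi$ is represented by a Sperner hypergraph, even if $\Psi$ is the circular CNF of a hypergraph of rank seven.
\end{theorem}

We first describe the reduction. Let $\varphi$ be a 3-CNF. For each variable $x$ take a \emph{block} $L_x=\{x^1,\dots,x^4\}$, and for each clause $c$ a block $L_c=\{c^1,\dots,c^5\}$, all pairwise disjoint. A \emph{facet} of a block $L$ is a set $L-y$ with $y\in L$.

An \emph{occurrence} is a pair $o=(c,j)$ with $j\in\{1,2,3\}$. When $o$ is given, $c$ denotes its clause and $x$ denotes the variable of the $j$th literal of $c$. For each occurrence take a new element $z_o$, and put
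\[
P_o=\begin{cases}\{x^1,x^2\}&\text{if the literal is }x,\\ \{x^3,x^4\}&\text{if the literal is }\overline{x},\end{cases}
\qquad Q_o=\{c^1,c^2,c^3\}-c^j,\qquad E_o=P_o\cup Q_o.
\]
Let $\cB$ consist of all facets of all blocks and all sets $E_o$. Let $h$ be the function represented by $\cB$ together with the seven-element hyperedges $P_o\cup(L_c-c^5)+z_o$.

The set $P_o\cup(L_c-c^5)$ is the union of $E_o$ and a facet. So the clauses of the last hyperedges with heads other than $z_o$ follow from $\Phi_\cB$. Moreover, $\Phi_\cB$ derives $L_x\cup L_c$ from this set. Hence
\begin{equation}\label{e:h}
h=\Phi_\cB\wedge\bigwedge_o\bigl(L_x\cup L_c\to z_o\bigr).
\end{equation}
Note that no $z_o$ appears in the body of a clause of \eqref{e:h}.

Call a subset $A$ of a block $L$ \emph{flat} if $A=L$ or $|A|\le|L|-3$. For $o'\ne o$, the set $E_{o'}$ has at least two elements outside $L_x\cup L_c$. So \eqref{e:h} gives the following description of some true sets.
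\begin{quote}
$(*)$\quad Let $A\subseteq L_x$ and $B\subseteq L_c$ be flat, with $|E_o\setminus(A\cup B)|\ne1$. Then $A\cup B$ is a true set of $h$, unless $A\cup B=L_x\cup L_c$, in which case its closure is $L_x\cup L_c+z_o$.
\end{quote}
In particular, every flat subset of a block is a true set.

\begin{lemma}\label{l:sp1}
If $\varphi$ is satisfiable, then $h$ is represented by a Sperner hypergraph.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. Put $\omega_x=x^1$ if $x$ is true and $\omega_x=x^3$ otherwise. Put $\omega_c=c^j$, where the $j$th literal of $c$ is true. Then
\begin{equation}\label{e:omega}
\omega_x\in P_o\quad\text{or}\quad\omega_c\in Q_o\qquad\text{for every occurrence }o.
\end{equation}
Let $\cS$ be obtained from $\cB$ by deleting all facets $L_x-\omega_x$ and $L_c-\omega_c$, and adding the sets
\[
Z_o=(L_x-\omega_x)\cup(L_c-\omega_c)+z_o.
\]
All members of $\cS$ are implicate sets of $h$, so $\Phi_\cS\ge h$. Any $|L|-2$ elements of a block $L$ lie in two facets, at least one of which is in $\cS$. From them $\Phi_\cS$ derives one more element of $L$, and then the last one. Thus $\Phi_\cS$ implies all clauses of \eqref{e:h}, and $\Phi_\cS=h$.

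The hypergraph $\cB$ is Sperner, and $Z_o$ is the only member of $\cS$ containing $z_o$. The only facets contained in $Z_o$ have been deleted. Also, $E_{o'}\not\subseteq Z_o$ for $o'\ne o$, and $E_o\not\subseteq Z_o$ by \eqref{e:omega}. So $\cS$ is Sperner.
\end{proof}

\begin{lemma}\label{l:sp2}
If $h$ is represented by a Sperner hypergraph, then $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
Let $h=\Phi_\cS$ with $\cS$ Sperner. For each false set $F$ there is an $I\in\cS$ with $I\setminus F=\{w\}$ for some $w$. Since $I$ is an implicate set, $w\in\FC_h(I-w)\subseteq\FC_h(F)$. If all proper subsets of $F$ are true sets, then necessarily $I=F+w$. We apply this to three kinds of false sets.

\smallskip\noindent\emph{Facets.}
Let $F$ consist of all but two elements of a block $L$. Its proper subsets are true sets and its closure is $L$. So one of the two facets containing $F$ belongs to $\cS$. Consequently, at most one facet of each block is missing from $\cS$. Choose $\omega_x\in L_x$ and $\omega_c\in L_c$ so that $\cS$ contains every facet except possibly the sets $L_x-\omega_x$ and $L_c-\omega_c$.

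\smallskip\noindent\emph{The sets $E_o$.}
Let $y\in P_o$ and $F=Q_o+y$. This is a false set. By $(*)$, its proper subsets are true sets and its closure is contained in $L_x\cup Q_o$. So $F+w\in\cS$ for some $w\in L_x-y$. If $w\notin P_o$, then $Q_o+w$ is a true set by $(*)$, and $y$ is not derived from it. This is impossible, as $F+w$ is an implicate set. Hence $E_o\in\cS$.

\smallskip\noindent\emph{The elements $z_o$.}
The false set $L_x\cup L_c$ yields a hyperedge $K+z_o\in\cS$ with $K\subseteq L_x\cup L_c$. As $z_o$ appears in no body of \eqref{e:h}, every $y\in K$ is derived from $K-y$. So $z_o$ is derived from $K$, and also from $K-y$ for each $y\in K$. Therefore
\begin{equation}\label{e:robust}
|K\setminus A|\ge2\quad\text{for every true set }A\subseteq L_x\cup L_c.
\end{equation}

Suppose that $|K\cap L_c|\le3$. By deleting at most one element from $K\cap L_c$ we obtain a set $B$ with $|B|\le2$ and $|B\cap Q_o|\ne1$. Then $L_x\cup B$ is a true set by $(*)$, contrary to \eqref{e:robust}. So $K$ contains a facet of $L_c$. Since $\cS$ is Sperner, this facet is $L_c-\omega_c$.

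Suppose next that $|K\cap L_x|\le2$ and $K\cap L_x\ne P_o$. By deleting at most one element from $K\cap L_x$ we obtain a set $A$ with $|A|\le1$ and $A\cap P_o=\emptyset$. Then $A\cup L_c$ is a true set, again contrary to \eqref{e:robust}. So $K$ contains either $P_o$ or a facet of $L_x$, and such a facet must be $L_x-\omega_x$.

Since $E_o\in\cS$, we have $E_o\not\subseteq K$. By the last two paragraphs, this implies \eqref{e:omega}. Now set $x$ to true if and only if $\omega_x\in\{x^1,x^2\}$. Each clause $c$ has an occurrence $o$ with $\omega_c\notin Q_o$. For this occurrence $\omega_x\in P_o$, which means that its literal is true.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:sperner}}]
Hardness follows from Lemmas~\ref{l:sp1} and~\ref{l:sp2}. For membership in NP, suppose that $\Psi=\Phi_\cS$ with $\cS$ Sperner. For each clause of $\Psi$, forward chaining derives its head from its body using at most $|V|$ hyperedges of $\cS$. All these hyperedges together form a Sperner hypergraph of polynomial size that still represents $\Psi$. Both of these properties can be verified in polynomial time.
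\end{proof}

\section{Conclusions and open problems}\label{s:concl}

We have determined the complexity of the three problems posed in~\cite{BBM}, and the exact rank thresholds for $\Psi\le\Gamma^i$ and $\Psi=\Gamma^i$. We do not know whether the ranks six and seven in our results on self-duality and Sperner representations are best possible. Nor do we know what happens when the two hypergraphs of a pair have different rank bounds.

\begin{qu}
Can $\Phi_\cH=\Phi_\cH^i$ be decided in polynomial time when $\cH$ has rank four or five?
\end{qu}

\begin{qu}
For which $k\ge4$ can $\Phi_\cG=\Phi_\cH^i$ be decided in polynomial time when $\cG$ has rank three and $\cH$ has rank $k$?
\end{qu}

\begin{qu}
What is the smallest rank for which Theorem~\ref{t:sperner} holds?
\end{qu}

\end{document}
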